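\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\model}{\texttt{Exp3-DH}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}

\title{Diminishing History and Rationalizability:\\
A Short Proof and the Role of Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main convergence theorem of Wu, Xu and Yao says that agents running
\model{} under noisy bandit feedback abandon all iteratively dominated actions
in polynomially many rounds, in the last-iterate sense. We give a short proof.
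Each such action receives a deadline, and we look at the first time a deadline
is violated. A deterministic calculation shows that one martingale must then
have a large deviation, and a Chernoff bound finishes the argument. We keep the
original constants, drop one condition on the deadlines, and lower the failure
probability. One hypothesis has to be corrected: the theorem was stated for
noise of finite variance, and we show that it is false in that generality. We
prove it for sub-exponential noise. Under finite variance alone, we prove it
with a polynomial dependence on the inverse failure probability, which is
unavoidable.
\end{abstract}

\section{Introduction}

In uncoupled bandit learning, each agent in a repeated game sees only her own
action and a noisy value of her own payoff. A modest goal for such agents is
\emph{rationalizability} \citep{bernheim,pearce}: their current strategies
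should put almost no weight on actions that are removed by iterated strict
dominance. \citet{wxy} found that even this takes exponentially long for a
large class of no-regret algorithms, because an action can build up a high
score before it becomes dominated. They proposed \model{}, a version of Exp3
that discounts old payoffs, and gave a polynomial bound for it in self-play.

Their proof is a probabilistic induction over the levels of elimination. One
martingale for each action controls the error of the payoff estimates. A
further submartingale, built anew at each level, controls how often the
opponents draw actions that are already unlikely. Failure probabilities are
then passed from each level to the next. This leads to our question:
\begin{quote}
\it Does the passage from one level of elimination to the next need any
probabilistic argument?
\end{quote}
It does not. We center the estimates at the payoffs against the opponents'
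\emph{mixed strategies}, in place of their realized actions. The randomness of
the opponents' draws then joins the estimation error in a single martingale,
whose tail bound does not depend on what anyone has eliminated. What remains
is an inequality that holds on every sample path.

\paragraph{Contributions}
Our main contribution is the proof in Section~\ref{sec:proof} of the
convergence theorem of \citet[Section~6.2]{wxy}, restated here as
Theorem~\ref{thm:main}. It consists of one deterministic lemma and one Chernoff
bound, both proved from scratch. There is no second martingale, no separate
base case and no recursion for the failure probability. It covers all finite
games, dominance by mixed strategies and the whole range of the algorithm's
parameters.

We depart from the original statement in its assumption on the noise. That
statement assumes only a variance bound, but its proof applies Azuma's
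inequality with conditional variances in place of bounds on the increments.
Proposition~\ref{prop:barrier} shows that the resulting claim is false, so some
assumption on the tails is necessary. Ours includes the Gaussian noise of the
original experiments. For the finite-variance model itself, the same
deterministic lemma gives Theorem~\ref{thm:var}.

\section{Additional Related Work}

\paragraph{Elimination of Dominated Actions}
It is standard to split a difference of scores into a drift and a martingale;
see \citet{mm}, \citet{chm} and \citet{mz}. For iterated dominance, these works
give asymptotic conclusions. \citet{bdo} prove convergence to rationalizable
actions for mean-based learners, and \citet{nz} prove a time-average result for
a wider class of learners and dominance by pure strategies. Neither result
gives a polynomial bound for \model{}.

\paragraph{Finite-Time Guarantees}
From \citet{wxy} we take the algorithm, the form of the deadlines, the
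comparison of a dominated action with its dominating mixture, and the idea of
cutting the history at the previous deadline. We use none of their lemmas, and
we know of no other proof of their theorem. The closest argument to our
Lemma~\ref{lem:first} is that of \citet{wang}. They show by induction on time
that Hedge with coordinated minibatch exploration \emph{stays} nearly
rationalizable after a rationalizable start, which a separate coordinated
procedure supplies. Our lemma starts from uniform play and treats all levels
of elimination together.

\paragraph{Concentration and Heavy Tails}
Lemma~\ref{lem:tail} is the usual Bernstein calculation for martingales
\citep{freedman}, applied to the importance-weighted estimates of \citet{auer}.
Theorem~\ref{thm:var} uses a maximal inequality of the type due to \citet{hr}
and \citet{chow}. The failure of exponential concentration for empirical means
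under finite variance is well known \citep{catoni,bcl}, and
Proposition~\ref{prop:barrier} is an instance of it.

\section{Preliminaries}

There are $N$ agents with $K$ actions each, and agent $n$ has a payoff function
$u_n$ with values in $[-1,1]$, extended multilinearly to mixed strategies.
Actions of different agents are regarded as distinct.

\paragraph{Iterated Dominance Elimination}
Fix an elimination path
$\varnothing=E_0\subset E_1\subset\dots\subset E_{L_0}$, where $E_l$ is the set
of actions removed in the first $l$ iterations, and let $\Delta\in(0,2]$ be the
dominance gap. Thus, if $a\in E_l\setminus E_{l-1}$ belongs to agent $n$, she
has a mixed strategy $x$ such that
\begin{equation}\label{eq:gap}
u_n(x,a_{-n})-u_n(a,a_{-n})\ge\Delta
\quad\text{whenever $a_{-n}$ contains no action of $E_{l-1}$.}
\end{equation}
This is the only property of the path that we use.

\paragraph{Problem Setup}
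Rounds are numbered $t=0,1,\dots$, and $\F_t$ is the history before round $t$.
Given $\F_t$, the agents draw their actions independently, forming a profile
$\ba(t)$. Agent $n$ observes $u_n(\ba(t))+\xi_{n,t}$. The noise has mean zero
given $\F_t$ and $\ba(t)$, as unbiased payoff estimation requires. With
$\nu=1+\sigma^2$, we consider two assumptions, finite variance and light tails:
\begin{align}
\E[\xi_{n,t}^2\mid\F_t,\ba(t)]&\le\sigma^2,\tag{V}\label{V}\\
\E[e^{\theta\xi_{n,t}}\mid\F_t,\ba(t)]&\le e^{\sigma^2\theta^2}
\quad\text{for all }|\theta|\le 1/(4\nu).\tag{L}\label{L}
\end{align}
Assumption \eqref{L} holds for $\sigma$-sub-Gaussian noise. It also follows
from \eqref{V} when $|\xi_{n,t}|\le4\nu$, since $e^z\le1+z+z^2$ for $|z|\le1$.
Every centered sub-exponential law satisfies it for some $\sigma$.

\paragraph{The \model{} Algorithm}
The parameters are $\beta>0$ and $b\in(0,1)$. Put $\epsilon_0=1$ and
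$\epsilon_t=t^{-b}$ for $t\ge1$. Each agent, whose index we suppress, starts
with scores $y(0)=0\in\mathbb{R}^K$. In round $t$ she draws an action $i_t$
from $p(t)$ and updates her scores, where
\begin{gather*}
p_i(t)=(1-\epsilon_t)\frac{e^{y_i(t)}}{\sum_j e^{y_j(t)}}+\frac{\epsilon_t}{K},
\qquad
\tilde u_i(t)=\frac{u_n(\ba(t))+\xi_{n,t}}{p_i(t)}\,\mathbf{1}\{i=i_t\},\\
y(t+1)=\Big(\frac{t}{t+1}\Big)^{\beta}y(t)+\tilde u(t).
\end{gather*}
Unrolling the update gives\footnote{We follow the pseudocode of \citet{wxy}.
The closed form displayed in their text is shifted by one round; after
renumbering, it is the present rule with $\epsilon_t=(t+1)^{-b}$. Our proofs use
only $(t+1)^{-b}\le\epsilon_t\le t^{-b}$, so they apply to that rule as well.}
\begin{equation}\label{eq:unroll}
y(t)=\sum_{\tau<t}w_\tau\,\tilde u(\tau),\qquad
w_\tau=w_\tau^{(t)}=\Big(\frac{\tau+1}{t}\Big)^{\beta}\le1 .
\end{equation}

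\begin{definition}[\citealp{wxy}]
An action $a$ is \emph{$\varepsilon$-essentially eliminated} in round $t$ if
$p_a(t)\le\varepsilon/(4KN)$.
\end{definition}

\section{A Formal Barrier under Finite Variance}\label{sec:barrier}

Under \eqref{V}, a single large observation can outweigh the entire history.
Consider a $2\times2$ game in which agent~1 earns $1$ from action~1 and $0$
from action~2, whatever her opponent does, and agent~2 always earns $0$. Here
$L_0=\Delta=|E_1|=1$. Let the noise be i.i.d.\ and symmetric, with
$\P(|\xi|>z)=z^{-3}$ for $z\ge1$. Then $\E|\xi|=3/2$ and $\E\xi^2=3$.

\begin{proposition}\label{prop:barrier}
In this game, for all $\beta$, $b$ and $t\ge1$, agent~1 has $p_2(t)\ge1/2$ with
probability at least $(9t)^{-3}/4$.
\end{proposition}

\begin{proof}
In each round, $\E|\tilde u_1-\tilde u_2|=\E|1+\xi|+\E|\xi|\le4$. By
\eqref{eq:unroll} and Markov's inequality, $|y_1(t-1)-y_2(t-1)|\le8t$ with
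probability at least $1/2$. Given the history and the action in round $t-1$,
with probability $(9t)^{-3}/2$ the noise exceeds $9t$ in absolute value and has
the sign that favors action~2. In that case
$\tilde u_1(t-1)-\tilde u_2(t-1)\le-8t$. When both events occur,
$y_1(t)\le y_2(t)$, and so $p_2(t)\ge1/2$.
\end{proof}

With all other parameters fixed, the theorem of \citet{wxy} allows
$T_1=O(\log^{1/(1-b)}(1/\delta))$; see \eqref{eq:T1} below. It asserts that
action~2 is essentially eliminated in round $T_1$ except with probability
$2T_1^2\delta$. Proposition~\ref{prop:barrier} would then give
$\delta\ge(9T_1)^{-3}/(8T_1^2)$, which fails as $\delta\to0$. So the theorem is
false under \eqref{V} alone. In this game, failure probability $\delta$
requires $\Omega(\delta^{-1/3})$ rounds.

\section{Efficiency of \model{} towards Rationalizability}

\subsection{Convergence under Noisy Bandit Feedback}

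Throughout this section all agents run \model{}. We fix
$\varepsilon,\delta\in(0,\frac12)$ and write
\[
\alpha=\frac{\min\{\varepsilon,\Delta/2\}}{4KN},\qquad
h=\frac{\Delta}{16(1+\beta)},\qquad
r=\Big(1+\frac8\Delta\Big)^{\frac1{1+\beta}} .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{L}. Let $T_1,\dots,T_{L_0}$ be positive integers such that
$T_{l+1}\ge rT_l$ for each $l$ and, for all $t\ge T_1$,
\begin{equation}\label{eq:T1}
\frac{t^{-b}}{K}+\exp\left(4\sqrt{\frac{eK\nu\log(2K/\delta)}{1+2\beta+b}}\;
t^{\frac{1+b}{2}}-ht\right)<\alpha .
\end{equation}
Then for every $l$ and every integer $s\ge0$, with probability at least
$1-|E_l|(T_l+s)\delta/(2K)$, all actions of $E_l$ are $\varepsilon$-essentially
eliminated in all rounds $T_l,\dots,T_l+s$. In particular, this holds for all
iteratively dominated actions in round $T_{L_0}$ with probability at least
$1-NT_{L_0}\delta/2$.
\end{theorem}

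Condition \eqref{eq:T1} and the ratio $r$ are exactly those of the original
statement. That statement also requires a lower bound on $T_{l+1}-T_l$, which
we do not need, and it has the larger failure probability
$2|E_l|(T_l+s)^2\delta$.

The proof gives the following explicit rate, where $\tilde O$ hides logarithmic
factors. The short calculation is in Appendix~\ref{app}.

\begin{corollary}\label{cor:rate}
Assume \eqref{L} and take $b=1/3$. With probability at least $1-\delta$, all
iteratively dominated actions are $\varepsilon$-essentially eliminated in every
round after the first
\[
r^{L_0-1}\cdot\tilde O\left(\frac{N^3}{\min\{\varepsilon,\Delta\}^3}
+\frac{\big(K\nu(1+\beta)\log(1/\delta)\big)^{3/2}}{\Delta^3}\right).
\]
\end{corollary}

\paragraph{Parameter Choices.}
If $1+\beta\ge L_0\log(1+8/\Delta)$, then $r^{L_0-1}\le e$, and the bound is at
most the one in the corollary of \citet{wxy}. Their derivation produces a
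factor of this kind and then omits it; we keep it, since it is large for small
$\beta$. The choice $\beta=KN$ needs no knowledge of $L_0$ or $\Delta$ and
gives $r^{L_0-1}\le1+8/\Delta$, so the bound is still polynomial.

The next result, also proved in Appendix~\ref{app}, treats the original noise
model. Call positive integers $T_1,\dots,T_{L_0}$ a \emph{schedule} if
\begin{equation}\label{eq:sched}
T_1^{-b}/K+e^{-hT_1}\le\alpha
\qquad\text{and}\qquad T_{l+1}\ge rT_l\ \text{ for each }l .
\end{equation}

\begin{theorem}\label{thm:var}
Assume only \eqref{V}. For any schedule and any $l$, with probability at least
\[
1-\frac{4K\nu|E_l|}{(1-b)\,h^2\,T_1^{1-b}},
\]
all actions of $E_l$ are $\varepsilon$-essentially eliminated in every round
$t\ge T_l$.
\end{theorem}

For fixed $b$ and $\beta=KN$, the number of rounds is thus polynomial in $K$,
$N$, $\nu$, $1/\Delta$, $1/\varepsilon$ and the inverse of the failure
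probability.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Overview of the Proof}
We regard $T_l$ as a deadline for the actions removed at level $l$. At the
first violation of a deadline, all earlier play has respected the schedule.
The offending action therefore trails its dominating strategy by $2ht$ in
drift. To be played too often, it must have recovered more than $ht$ through
noise, which is exponentially unlikely.

\medskip\noindent\textbf{Step 1: Preparations.}
The integers in Theorem~\ref{thm:main} form a schedule. Until Step~4 we use
nothing else about them. Put $T_0=0$. Since $\alpha<1/8$, we have $ht>2$ for
all $t\ge T_1$. An action $a\in E_l\setminus E_{l-1}$ is \emph{late} in round
$t$ if $t\ge T_l$ and $p_a(t)>\alpha$.

For such an action $a$ of agent $n$, fix $x$ as in \eqref{eq:gap} and let
$v=x-e_a$, where $e_a$ is the unit vector of $a$. Then $|v_i|\le1$ and
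$\sum_iv_i^2\le2$. Writing $p_{-n}(\tau)$ for the opponents' mixed strategies,
define
\begin{gather*}
Z_\tau=\langle v,\tilde u(\tau)\rangle,\qquad
g_\tau=\E[Z_\tau\mid\F_\tau]=u_n(x,p_{-n}(\tau))-u_n(a,p_{-n}(\tau)),\\
M_a(t)=\sum_{\tau<t}w_\tau(Z_\tau-g_\tau).
\end{gather*}
Since $\sum_je^{y_j}\ge e^{\max_jy_j}\ge e^{\langle x,y\rangle}$,
equation \eqref{eq:unroll} gives
\begin{equation}\label{eq:soft}
p_a(t)\le\frac{t^{-b}}K+e^{-\langle v,y(t)\rangle}
=\frac{t^{-b}}K+\exp\Big(-\sum_{\tau<t}w_\tau g_\tau-M_a(t)\Big).
\end{equation}
Finally, let $0\le T\le t$ be integers and $\rho=(T/t)^{1+\beta}$. Comparison
with the integral of the increasing function $z\mapsto(z/t)^\beta$ yields
\begin{equation}\label{eq:weights}
\sum_{\tau<T}w_\tau\le1+\frac{\rho\,t}{1+\beta},\qquad
\sum_{T\le\tau<t}w_\tau\ge\frac{(1-\rho)\,t}{1+\beta}.
\end{equation}

\medskip\noindent\textbf{Step 2: The First Late Action.}

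\begin{lemma}\label{lem:first}
Suppose that $a\in E_l\setminus E_{l-1}$ is late in round $t$ and that no
action of $E_{l-1}$ is late in an earlier round. Then $M_a(t)<-ht$.
\end{lemma}

\begin{proof}
For $T_{l-1}\le\tau<t$, each action of $E_{l-1}$ has probability at most
$\alpha$. So $p_{-n}(\tau)$ gives probability $q\le KN\alpha\le\Delta/8$ to the
profiles that meet $E_{l-1}$, and \eqref{eq:gap} gives
$g_\tau\ge(1-q)\Delta-2q\ge\Delta-4q\ge\Delta/2$. For $\tau<T_{l-1}$ we use
$g_\tau\ge-2$. Apply \eqref{eq:weights} with $T=T_{l-1}$. Since
$t\ge rT_{l-1}$, we have $\rho\le\Delta/(8+\Delta)$, and hence
\[
\sum_{\tau<t}w_\tau g_\tau
\ge\frac{t}{1+\beta}\Big(\frac\Delta2(1-\rho)-2\rho\Big)-2
\ge\frac{t}{1+\beta}\cdot\frac{2\Delta}{8+\Delta}-2
\ge3ht-2\ge2ht .
\]
If $M_a(t)\ge-ht$, then \eqref{eq:soft} and \eqref{eq:sched} give
$p_a(t)\le t^{-b}/K+e^{-ht}\le\alpha$, so $a$ is not late.
\end{proof}

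\noindent\textbf{Step 3: A Chernoff Bound.}

\begin{lemma}\label{lem:tail}
Assume \eqref{L}, and let $\kappa=\Delta h/(272K\nu)$. For all $a\in E_{L_0}$
and $t\ge T_1$,
\[
\P\big(M_a(t)<-ht\big)\le\exp(-\kappa t^{1-b}).
\]
\end{lemma}

\begin{proof}
Let $B=4\nu Kt^b$, so that $p_i(\tau)\ge4\nu/B$ for all $i$ and all $\tau<t$.
Fix $\tau<t$ and $|\mu|\le1/B$. Then $\mu Z_\tau=\theta(u+\xi_{n,\tau})$, where
$u=u_n(\ba(\tau))$ and $\theta=\mu v_{i_\tau}/p_{i_\tau}(\tau)$ satisfies
$|\theta|\le1/(4\nu)$. The number $z=\theta u+\sigma^2\theta^2$ has
$|z|\le\frac54|\theta|\le1$, so by \eqref{L},
\[
\E[e^{\mu Z_\tau}\mid\F_\tau,\ba(\tau)]\le e^z\le1+z+z^2
\le1+\theta u+2\nu\theta^2 .
\]
Given $\F_\tau$, the mean of $\theta u$ is $\mu g_\tau$, and the mean of
$2\nu\theta^2$ is $2\nu\mu^2\sum_iv_i^2/p_i(\tau)\le B\mu^2$. Therefore
\[
\E[e^{\mu(Z_\tau-g_\tau)}\mid\F_\tau]\le e^{B\mu^2}.
\]
Use this for each $\tau<t$, with $\mu=-\lambda w_\tau$ and
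$\lambda=\Delta/(34B)$. By \eqref{eq:weights} and $ht>2\ge\Delta$, we have
$\sum_\tau w_\tau^2\le\sum_\tau w_\tau\le1+16ht/\Delta\le17ht/\Delta$. The tower
property and Markov's inequality now give
\[
\P\big(M_a(t)<-ht\big)
\le\exp\Big(-\lambda ht+B\lambda^2\,\frac{17ht}{\Delta}\Big)
=e^{-\lambda ht/2}=\exp(-\kappa t^{1-b}).\qedhere
\]
\end{proof}

\noindent\textbf{Step 4: Conclusion.}
If some action of $E_l$ is late by round $S$, apply Lemma~\ref{lem:first} to
one that is late earliest. By Lemma~\ref{lem:tail} and a union bound,
\begin{equation}\label{eq:master}
\P(\text{some action of $E_l$ is late by round $S$})
\le|E_l|\sum_{t=T_1}^{S}\exp(-\kappa t^{1-b}).
\end{equation}
Since $\alpha<1$, the exponent in \eqref{eq:T1} is negative. Squaring this
inequality, and using $1+2\beta+b\le2(1+\beta)$ and $16(1+\beta)h=\Delta$, we
get
\[
\Delta h\,t^{1-b}>128e\,K\nu\log(2K/\delta)>272\,K\nu\log(2K/\delta).
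\]
So every term of the sum in \eqref{eq:master} is at most $\delta/(2K)$. Take
$S=T_l+s$. If no action of $E_l$ is late by round $S$, then each has
probability at most $\alpha\le\varepsilon/(4KN)$ in rounds $T_l,\dots,S$. This
proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}

The convergence of \model{} rests on a pathwise fact: the first late action
forces a large deviation of its own martingale. The noise model matters only
in bounding that deviation, and it decides whether the number of rounds is
polylogarithmic or polynomial in $1/\delta$. Under finite variance and
$b=1/3$, our results place the worst-case exponent of $1/\delta$ between $1/3$
and $3/2$. We leave its exact value open.

\appendix
\section{Omitted Proofs}\label{app}

Neither proof below is needed for Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:rate}}

Let $T_{l+1}=\lceil rT_l\rceil$, where $T_1$ is the least integer with
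\[
T_1\ge\max\left\{\Big(\frac{2}{K\alpha}\Big)^3,\ \frac1h\log\frac2\alpha,\
\Big(\frac1\kappa\Big(6+2\log\frac{2KN}{\kappa^3\delta}\Big)\Big)^{3/2}\right\}.
\]
The first two terms make this a schedule, so \eqref{eq:master} applies. For
$t\ge T_1$, put $z=\kappa t^{2/3}$. The inequality $3\log z\le3+z/2$ and the
third term give
\[
t^2e^{-z}=\kappa^{-3}z^3e^{-z}\le\kappa^{-3}e^{3-z/2}\le\frac{\delta}{2KN}.
\]
Letting $S\to\infty$ in \eqref{eq:master}, the probability that any action is
ever late is at most $\frac\delta2\sum_{t\ge1}t^{-2}<\delta$. By induction,
$T_{L_0}\le r^{L_0-1}(T_1+L_0)$. The stated bound follows, because
$L_0<KN\le N^3+K^{3/2}$ and
$1/h\le1/\kappa=4352K\nu(1+\beta)/\Delta^2$.\qed

\subsection{Proof of Theorem~\ref{thm:var}}

Lemma~\ref{lem:first} uses no tail assumption. It therefore suffices to bound,
for each $a\in E_l$, the probability that $X_t=M_a(t)/t$ falls below $-h$ for
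some $t\ge T_1$. Under \eqref{V},
\[
\E[(Z_t-g_t)^2\mid\F_t]\le\nu\sum_i\frac{v_i^2}{p_i(t)}\le2K\nu(t+1)^b,
\qquad
X_{t+1}=\Big(\frac t{t+1}\Big)^{1+\beta}X_t+\frac{Z_t-g_t}{t+1}.
\]
Hence $U_t=X_t^2+2K\nu\sum_{j>t}j^{b-2}$ is a nonnegative supermartingale. Put
$T=T_1$. Orthogonality of martingale differences gives
$\E X_T^2\le2K\nu T^{b-1}$, and $\sum_{j>T}j^{b-2}\le T^{b-1}/(1-b)$. Ville's
inequality states that a nonnegative supermartingale satisfies
$\P(\sup_{t\ge T}U_t\ge c)\le\E U_T/c$ for $c>0$. With $c=h^2$, it gives
\[
\P\big(X_t<-h\text{ for some }t\ge T_1\big)
\le\frac{4K\nu}{(1-b)\,h^2\,T_1^{1-b}} .
\]
A union bound over $a\in E_l$ completes the proof.\qed

\end{document}
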